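\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\MS}{\operatorname{SS}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
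\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Atypical values of mixed polynomials]{Exact formulas for the atypical values of mixed polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Tib\u ar bounded the asymptotic $\rho$-nonregular values of a Newton non-degenerate mixed polynomial by the critical values of its bad faces. We prove a sharper bound, which needs no non-degeneracy and is an equality for generic polynomials with any prescribed monomials. For these polynomials we also determine the values at which the cohomology of the fibres changes. Away from $0$, the bound of Chen and Tib\u ar is generically exact in two variables. In more variables, sign conditions may remove whole arcs from it.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

The \emph{bifurcation set} $B(f)$ of a polynomial $f:\bC^n\to\bC$ consists of the values near which $f$ is not a $C^\infty$ trivial fibration. It is finite if $f$ is holomorphic. If $f$ is a \emph{mixed polynomial} \cite{Ok}, that is, a polynomial in $z$ and $\bar z$, it may contain curves. In both cases it contains the critical values, and the difficulty is to find the values which come from infinity.

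Chen and Tib\u ar \cite{CT} proved that
\begin{equation}\label{eq:fib}
B(f)\subset f(\Sing f)\cup S(f),\qquad S(f)\subset K_\infty(f),
\end{equation}
where $S(f)$ is the set of asymptotic $\rho$-nonregular values and $K_\infty(f)$ is the set of asymptotic critical values of \cite{KOS}. Their main theorem extends a result of N\'emethi and Zaharia \cite{NZ}. If $f$ is Newton non-degenerate, depends on all the variables and vanishes at $0$, it asserts that
\begin{equation}\label{eq:CT}
S(f)\subset \Bad(f):=\{0\}\cup\bigcup_{\Delta\ \mathrm{bad}} f_\Delta(\Sing f_\Delta\cap\bC^{*n}).
\end{equation}
It also asserts that $f(\Sing f)$ and $S(f)$ are bounded if $f$ is strongly non-degenerate. Chen, Dias, Takeuchi and Tib\u ar \cite{CDTT} extended \eqref{eq:CT} to $K_\infty$ and to maps.

The converses that we know of concern other settings. For holomorphic $f$, the equality $B(f)=f(\Sing f)\cup\Bad(f)$ was proved in \cite{NZ} for non-convenient polynomials of two variables. Away from $0$, it was proved in more variables under additional hypotheses by Zaharia \cite{Za} and Takeuchi \cite{Ta}. Esterov \cite{Es} treated non-degenerate holomorphic maps on the torus, and the question for $K_\infty$ is discussed in \cite{TG}. Ishikawa, Nguyen and Pham \cite{INP} found the bifurcation set of a generic function $\bR^2\to\bR$.

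We give exact formulas for mixed polynomials in any number of variables. Throughout, $f\not\equiv0$, $f(0)=0$, $\cA$ is the set of monomials $z^\nu\bar z^\mu$ of $f$, and $V$ is their complex linear span. A statement holds for \emph{generic} $f$ if, for every $\cA$, it holds outside a proper real algebraic subset of $V$.

The bound \eqref{eq:CT} uses only the equations of lowest order along an arc going to infinity. We keep one system of equations for each order. The solutions, called \emph{critical flags}, define two semi-algebraic sets $\Sigma(f)$ and $\Sigma'(f)$ by finitely many explicit systems (Definition \ref{d:flag}). We compare them with the \emph{uniform} sets $S^u(f)$ and $K^u_\infty(f)$, defined like $S(f)$ and $K_\infty(f)$ but with the polynomial allowed to tend to $f$ in $V$.

\begin{theorem}\label{t:main}
Let $f:\bC^n\to\bC$ be a mixed polynomial.
\begin{enumerate}
\item[(a)] One has $S(f)\subset S^u(f)=\Sigma(f)$ and $K_\infty(f)\subset K^u_\infty(f)=\Sigma'(f)$.
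\item[(b)] If $f$ is generic, then $S(f)=\Sigma(f)$ and $K_\infty(f)=\Sigma'(f)$.
\item[(c)] Under the hypotheses of \eqref{eq:CT}, $\Sigma(f)\cup\Sigma'(f)\subset\Bad(f)$.
\item[(d)] Let $f$ be non-degenerate. If $c\to\infty$ in $f(\Sing f)\cup\Sigma(f)\cup\Sigma'(f)$, then every limit of $c/|c|$ lies on one of the finitely many half-lines which make up the sets $f_\Delta(\Sing f_\Delta\cap\bC^{*n})$, for $\Delta$ a face of the Newton boundary at infinity.
\end{enumerate}
\end{theorem}

A strongly non-degenerate $f$ has no such half-lines, so both parts of \cite[Theorem 1.1]{CT} follow. The value $0$ is not an exception in (a) and (b).

We next ask which values really change the fibres. Let $B_H(f)\subset B(f)$ be the set of values near which some sheaf $R^if_!\bZ$, whose stalks are the groups $H^i_c(f^{-1}(t);\bZ)$, is not locally constant. It too has a uniform version $B_H^u(f)$. A critical point of a face will be called \emph{essential} if the remaining terms of $f$ define a non-zero relative cohomology group there (Definition \ref{d:ess}). Let $E_0(f)$ be the set of values at essential points, and $E(f)$ the set of limits of points of $E_0(g)$ as $g\to f$ in $V$.

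\begin{theorem}\label{t:hom}
\begin{enumerate}
\item[(a)] If $f$ is non-degenerate, then $B_H(f)\subset B^u_H(f)=E(f)$.
\item[(b)] If $f$ is generic, then $B_H(f)=E(f)=\overline{E_0(f)}$. In particular,
\begin{equation}\label{eq:sandwich}
f(\Sing f)\cup\overline{E_0(f)}\subset B(f)\subset f(\Sing f)\cup\Sigma(f).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:two}
Let $f$ be generic. If a bad face $\Delta$ spans a linear hyperplane, then $f_\Delta(\Sing f_\Delta\cap\bC^{*n})\subset S(f)\cap B(f)$. If $n=2$ and $f$ depends on both variables, then
\[
S(f)\cup\{0\}=K_\infty(f)\cup\{0\}=\Bad(f),\qquad B(f)\cup\{0\}=f(\Sing f)\cup\Bad(f).
\]
\end{corollary}

The examples of \S\ref{ss:ex} show the limits of these statements. For every $n\ge3$, the formulas for $S(f)$ and $B(f)$ in the corollary fail on an open set of polynomials, for reasons of sign (Example \ref{e:deltoid}). Genericity cannot be replaced by non-degeneracy in either theorem (Example \ref{e:special}). We do not determine the $C^\infty$ bifurcation set in general, and the natural candidate is false: for large $n$, the first inclusion in \eqref{eq:sandwich} can be strict on an open set, because of the fundamental group (Example \ref{e:pi}).

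Filtering equations by flags of linear spans is an idea from tropical discriminants \cite{DFS,DT}. Theorem \ref{t:hom} uses stratified Morse theory \cite{GM,KS} and a Radon transform in the manner of \cite{Br}. Sheaves on toric varieties were applied to the holomorphic problem in \cite{Ta}.

\section{Atypical values and critical flags}\label{s:flags}

\subsection{Regularity at infinity}

The \emph{Milnor set} $M(f)$ consists of the points $z$ at which $\d\re(\xi f)=\lambda\,\d\|z\|^2$ for some $\xi\in\bC^*$ and $\lambda\in\bR$. Let $z_0$ be a new complex variable. Then $z\in M(f)\cap f^{-1}(c)$ if and only if, for some $z_0\ne0$, the point $\hat z=(z_0,z)$ is critical for one of the functions
\begin{equation}\label{eq:lagr}
\re\bigl(z_0(f-c)\bigr),\qquad \re\bigl(z_0(f-c)\bigr)-\|z\|^2 .
\end{equation}
Put $\kappa(f,z)=\|z\|\min_{|\xi|=1}\|\d_z\re(\xi f)\|$.

\begin{definition}
Consider the finite limits $c=\lim g_k(z_k)$, where $g_k\to f$ in $V$ and $\|z_k\|\to\infty$. Those with $z_k\in M(g_k)$ form $S^u(f)$. Those with $\kappa(g_k,z_k)\to0$ form $K^u_\infty(f)$. Requiring $g_k=f$ gives $S(f)$ and $K_\infty(f)$.

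Let $F:\bC^n\times V\to\bC\times V$ be the map $F(z,g)=(g(z),g)$. We write $c\in B^u_H(f)$ if some $R^iF_!\bZ$ is not locally constant near $(c,f)$.
\end{definition}

By base change, $B_H(f)\subset B_H^u(f)$. We use the curve selection lemma and Hardt's triviality theorem \cite{BCR} freely. The latter gives:

\begin{lemma}\label{l:generic}
Let $\mathcal Z\subset\bR^N\times V$ be semi-algebraic. For generic $f$, the fibre of $\overline{\mathcal Z}$ over $f$ is the closure of the fibre of $\mathcal Z$ over $f$.
\end{lemma}
\begin{proof}
Outside a proper real algebraic subset of $V$, the pair $(\bR^N\times V,\mathcal Z)$ is locally a topological product over $V$.
\end{proof}

\subsection{Critical flags}

For $m=z^\nu\bar z^\mu$ we put $\alpha(m)=\nu+\mu$. Fix $c\in\bC$, a point $\hat a=(a_0,a)\in\bC^*\times(\bC^n\setminus\{0\})$, and a weight $\hat p=(p_0,p)\in\bZ\times\bZ^n$ such that
\[
p_*:=\min\{p_j\mid j\ge1,\ a_j\neq0\}<0 .
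\]
We form three lists of monomials $u$ in $\hat z$. Each monomial has a \emph{coefficient} $b_u$ and a \emph{level} $d(u)$.
\begin{itemize}
\item Type $0$: the monomials $z_0m$ for $m\in\cA\cup\{1\}$, with their coefficients in $z_0(f-c)$ and with levels $p_0+\langle p,\alpha(m)\rangle$.
\item Type $\rho$: the list of type $0$, together with the monomials $|z_j|^2$, $1\le j\le n$, with coefficient $-1$ and level $2p_j$.
\item Type $K$: the list of type $0$, together with the monomials $z_j$, $1\le j\le n$, with coefficient $0$ and level $p_0+p_j-p_*$.
\end{itemize}

\begin{definition}\label{d:flag}
The pair $(\hat a,\hat p)$ is a \emph{critical flag} over $c$, of the chosen type, if for every level $d$
\begin{equation}\label{eq:flag}
\sum_{d(u)=d}\d_{\hat a}\re(b_uu)\ \in\ W_d:=\operatorname{span}_\bR\{\d_{\hat a}\re u,\ \d_{\hat a}\im u\mid d(u)<d\}.
\end{equation}
The set $\Sigma(f)$ consists of the values which carry a critical flag of type $0$ or $\rho$. The set $\Sigma'(f)$ consists of those which carry one of type $K$.
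\end{definition}

\begin{remark}\label{r:split}
The conditions \eqref{eq:flag} depend on $\hat p$ only through the ordering of the levels, so there are finitely many systems to solve. If $a\in\bC^{*n}$, then $W_d$ is spanned by the forms $\d\log|u|$ and $\d\arg u$. In that case \eqref{eq:flag} says that the part of level $d$ is stationary along each radial vector, and each angular vector, along which all monomials of lower level are stationary.
\end{remark}

\begin{lemma}\label{l:linear}
The conditions \eqref{eq:flag} hold if and only if there are $b_u(t)\in\bC$, tending to $b_u$ as $t\to0^+$, such that for all small $t>0$
\begin{equation}\label{eq:lift}
\sum_u t^{d(u)}\,\d_{\hat a}\re\bigl(b_u(t)u\bigr)=0 .
\end{equation}
\end{lemma}
\begin{proof}
Reduce \eqref{eq:lift} modulo $W_d$, divide by $t^d$ and let $t\to0$. This gives \eqref{eq:flag}. Conversely, write the left side of \eqref{eq:flag} as $\sum_{d(u)<d}\d_{\hat a}\re(b_{u,d}u)$ with $b_{u,d}\in\bC$. Then
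\[
b_u(t)=b_u-\sum_{d>d(u)}b_{u,d}\,t^{d-d(u)}
\]
satisfies \eqref{eq:lift}, the sum being taken over the levels which occur.
\end{proof}

\section{Newton non-degenerate polynomials and their essential values}\label{s:newton}

\subsection{Faces and critical pairs}

We recall the terminology of \cite{CT}. Let $T=\bC^{*n}$. Let $\overline{\supp f}$ and $\Gamma_0$ be the convex hulls of $\alpha(\cA)$ and of $\alpha(\cA)\cup\{0\}$. The \emph{Newton boundary at infinity} $\Gamma^+$ consists of the faces of $\Gamma_0$ which miss the origin. For $\Delta\subset\bR^n$, let $f_\Delta$ be the sum of the terms of $f$ with $\alpha(m)\in\Delta$.

The polynomial $f$ is \emph{non-degenerate} if $0$ is a regular value of $f_\Delta|_T$ for each face $\Delta$ of $\Gamma^+$. It is \emph{strongly} non-degenerate if these maps are submersions. The first condition is generic by Sard's theorem, since $(a,g)\mapsto g_\Delta(a)$ is a submersion on $T\times V$.

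Let $C$ be the convex cone generated by $\alpha(\cA)$. The \emph{bad faces} are the non-empty sets $\Delta=\overline{\supp f}\cap q^\perp$, where $q$ is non-negative on $C$ and has entries of both signs. For such a face, $f_\Delta=f_\gamma$ with $\gamma=C\cap q^\perp$.

Let $\gamma$ be any face of $C$, including $\{0\}$ and $C$. A \emph{critical pair} of $f$ on $\gamma$ is a pair $(a,\xi)\in T\times S^1$ with $\d_a\re(\xi f_\gamma)=0$. Its \emph{value} is $f_\gamma(a)$. A critical point of $f$ whose non-zero coordinates are indexed by $I$ gives a critical pair on $C\cap\bR^I$ with the same value.

\begin{definition}\label{d:ess}
For a critical pair $(a,\xi)$ on $\gamma$ and $\delta>0$, put
\begin{align*}
N_\delta&=\Bigl\{z\in\bC^n\Bigm| m(z)=m(a)\text{ whenever }\alpha(m)\in\gamma,\ \ \sum_{\alpha(m)\notin\gamma}|m(z)|^2<\delta\Bigr\},\\
N_\delta^-&=\bigl\{z\in N_\delta\bigm|\re\bigl(\xi(f-f_\gamma)(z)\bigr)<0\bigr\},
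\end{align*}
where $m$ runs over $\cA$. By Hardt's theorem, $H^*(N_\delta,N_\delta^-;\bZ)$ is independent of small $\delta$. The pair is \emph{essential} if this group is not zero. We denote by $E_0(f)$ the set of values of the essential pairs on all faces of $C$.
\end{definition}

The proof of the next statement adapts the main computation of \cite[\S4.1]{CT}.

\begin{proposition}\label{p:lowest}
Let $f$ be non-degenerate and let $(\hat a,\hat p)$ be a critical flag over $c$, of any type. Whenever $a_j=0$, replace $a_j$ by $1$ and $p_j$ by a large positive integer, obtaining $a'\in T$ and $q\in\bZ^n$. Then $q$ is non-negative on $C$, and $(a',a_0/|a_0|)$ is a critical pair on $C\cap q^\perp$ with value $c$. For type $\rho$ one also has $2p_*>p_0$.
\end{proposition}
\begin{proof}
Let $I=\{j\ge1\mid a_j\ne0\}$. Restrict \eqref{eq:flag} to $\bC\times\bC^I$, so that the monomials involving other variables disappear. Let $e\le0$ be the minimum of $q$ on $\Gamma_0$, and let $h$ be the part of $f-c$ of weight $e$. It involves only the variables indexed by $I$.

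Suppose that the type is $\rho$ and that $2p_*\le p_0+e$. At level $2p_*$, condition \eqref{eq:flag} says that $\hat a$ is critical for
\[
\varepsilon\re(z_0h)-\sum_{j\in I,\ p_j=p_*}|z_j|^2,\qquad\text{where }\varepsilon\in\{0,1\}.
\]
Along the curve $s\mapsto(s^{-e}a_0,s^{p_1}a_1,\dots,s^{p_n}a_n)$, the first term is constant and the second has non-zero derivative. This contradiction gives $2p_*>p_0+e$.

For type $K$, the monomials $z_j$ with $j\in I$ have coefficient $0$ and level at least $p_0\ge p_0+e$. So for every type, the condition at level $p_0+e$ says that $h(a')=0$ and $\d_{a'}\re(a_0h)=0$. If $e<0$, then $h=f_\Delta$ for a face $\Delta$ of $\Gamma^+$, contrary to non-degeneracy. Hence $e=0$ and $h=f_{C\cap q^\perp}-c$.
\end{proof}

\subsection{The monomial model}\label{ss:model}

Define $\phi:\bC^n\to\bC^\cA$ by $\phi(z)=(m(z))_{m\in\cA}$, and let $X$ be the closure of its image. Every $g=\sum g_mm\in V$ factors as $g=\pi_g\circ\phi$, where $\pi_g(x)=\sum g_mx_m$ is linear. Let $\phi_\Delta$ be obtained from $\phi$ by setting to zero the coordinates with $\alpha(m)\notin\Delta$.

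The torus $T$ acts linearly on $\bC^\cA$ through $\phi$. Its orbits in $X$ are the sets $O_\gamma=\phi_\gamma(T)$, for the faces $\gamma$ of $C$. Indeed, the closure of $\phi(\bR^n_{>0})$ is the union of the sets $\phi_\gamma(\bR_{>0}^n)$, see \cite[Ch.~4]{Fu}, and one multiplies by the compact torus. Whitney's and Verdier's conditions hold at general points of each orbit, hence everywhere. We stratify $X$ by the orbits.

A pair $(a,\xi)$ is critical for $g$ on $\gamma$ exactly when the covector $\re(\xi\pi_g)$ is conormal to $O_\gamma$ at $\phi_\gamma(a)$.

\begin{lemma}\label{l:infinity}
\begin{enumerate}
\item[(a)] If $x_k\in X$, $\|x_k\|\to\infty$ and $x_k/\|x_k\|\to y$, then $y=r\phi_\Delta(a)$ for some $r>0$, $a\in T$ and some face $\Delta$ of $\Gamma^+$.
\item[(b)] Let $f$ be non-degenerate and $c\in\bC$. There are $R_0$ and a neighbourhood $U$ of $(c,f)$ with the following property. If $x\in X$, $\|x\|\ge R_0$ and $(\pi_g(x),g)\in U$, then the restriction of $(\pi_g,\|\cdot\|^2)$ to the orbit of $x$ is a submersion at $x$.
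\end{enumerate}
\end{lemma}
\begin{proof}
(a) Apply the description of the orbits to the monomials $r$ and $rm$, where $r$ is a new positive variable. The limit $(0,y)$ of $(1,x_k)/\|x_k\|$ belongs to the orbit of a non-empty face of $\Gamma_0$. This face misses the origin because the first coordinate vanishes.

(b) Suppose not. Then there are $x_k$ as in (a) and $g_k\to f$, with $\pi_{g_k}(x_k)$ bounded, such that $y_k=x_k/\|x_k\|$ satisfies
\[
\re\bigl(\xi_k\pi_{g_k}(v\cdot y_k)\bigr)=\lambda_k\re\langle v\cdot y_k,y_k\rangle\quad\text{for all }v\in\operatorname{Lie}T,
\]
with $|\xi_k|+|\lambda_k|=1$. A subsequence gives the same relation for limits $\xi,\lambda,f,y$, and $\pi_f(y)=0$. Some real linear form equals $1$ on $\Delta$, and the corresponding $v$ satisfies $v\cdot y=y$. This gives $\lambda=0$, so $\xi\neq0$. Thus $a$ is a singular zero of $f_\Delta$, a contradiction.
\end{proof}

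\subsection{Normal Morse data}

Let $\cK$ be a bounded complex of sheaves on a real vector space. Assume that it is supported on a closed set with a semi-algebraic Whitney--Verdier stratification, and constructible for it. For a smooth function $\psi$, put $\cK_{x,\psi}=(R\Gamma_{\{\psi\ge\psi(x)\}}\cK)_x$.

Let $\eta$ be a linear form conormal to the stratum at $x$. Its \emph{normal Morse datum} is $\cN(x,\eta)=(\cK|_Z)_{x,\eta}$, where $Z$ is a normal slice. We call $(x,\eta)$ \emph{general} if it is not a limit of covectors conormal to other strata. We need the following facts about the microsupport $\MS(\cK)$; see \cite[Ch.~V, \S7.5, Ch.~VIII]{KS}, \cite[Ch.~5]{Sc} and \cite{GM}.

\begin{enumerate}
\item[(M1)] $\MS(\cK)$ is a closed conic set of covectors conormal to the strata. It contains $\d_x\psi$ if $\cK_{x,\psi}\ne0$, and it contains $(x,\eta)$ if $\cN(x,\eta)\ne0$. It has no non-zero covector at $x$ if and only if the cohomology sheaves of $\cK$ are locally constant near $x$.
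\item[(M2)] The general covectors with $\cN\neq0$ form a dense semi-algebraic subset of $\MS(\cK)$.
\item[(M3)] If $\d_x\psi$ is a general conormal covector and $\psi$ has a Morse singularity at $x$ on the stratum, then $\cK_{x,\psi}$ is a shift of $\cN(x,\d_x\psi)$.
\item[(M4)] Let $h$ be a polynomial map, proper on the support of $\cK$. If $\theta\in\MS(Rh_*\cK)$ is a covector at $y$, then $h^*\theta\in\MS(\cK)$ at some point of $h^{-1}(y)$.
\end{enumerate}

The complex $\cF=R\phi_*\bZ$ is semi-algebraically constructible and $T$-equivariant. It is therefore constructible for the orbits.

\begin{lemma}\label{l:normal}
Let $(a,\xi)$ be a critical pair of $g$ on $\gamma$, and let $x=\phi_\gamma(a)$. The normal Morse datum of $\cF$ at $(x,\re(\xi\pi_g))$, computed in the slice $Z=\{x'\in X\mid x'_m=x_m\text{ whenever }\alpha(m)\in\gamma\}$, has cohomology $H^*(N_\delta,N^-_\delta;\bZ)$.
\end{lemma}
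\begin{proof}
Near $x$, the projection onto the coordinates with $\alpha(m)\in\gamma$ maps $X$ equivariantly to $O_\gamma$. Its fibre $Z$ is thus a normal slice. A local section of $T\to O_\gamma$ trivialises both this projection and its composite with $\phi$. Hence $\cF|_Z$ is the direct image of the constant sheaf of $\phi^{-1}(Z)$. Finally, $N_\delta$ is the preimage of a ball in $Z$ centred at $x$, and $N_\delta^-$ is the preimage of the part where $\re(\xi\pi_g(x'-x))<0$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof1}

\subsection{Proof of Theorem \ref{t:main}(a)}\label{ss:a}

Let $c\in S^u(f)$. Curve selection gives arcs $g_t\to f$, $c_t\to c$ and $\hat z(t)$, given by convergent Laurent series, with $z_0(t)\neq0$ and $\|z(t)\|\to\infty$. The point $\hat z(t)$ is critical for a fixed one of the two functions \eqref{eq:lagr}, formed with $g_t-c_t$.

Write $z_j(t)=t^{p_j}w_j(t)a_j$ for $0\le j\le n$, with $w_j(t)\to1$. If $z_j(t)\equiv0$, take $a_j=p_j=0$ and $w_j=1$. Then $p_*<0$. The substitution $z_j\mapsto t^{p_j}w_j(t)z_j$ moves the critical point to $\hat a$ and multiplies each monomial $u$ by $t^{d(u)}(1+o(1))$. We obtain \eqref{eq:lift} for type $0$ or $\rho$. By Lemma \ref{l:linear}, $c\in\Sigma(f)$.

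Conversely, let $(\hat a,\hat p)$ be a critical flag of type $\rho$ over $c$. By Lemma \ref{l:linear}, the point $\hat z(t)=(t^{p_j}a_j)_j$ is critical for
\[
\re\bigl(z_0(g_t-c_t)\bigr)-\sum_j w_j(t)^2|z_j|^2 ,
\]
where $g_t\to f$ in $V$, $c_t\to c$, and the positive numbers $w_j(t)$ tend to $1$. In the coordinates $w_j(t)z_j$, this is the second function \eqref{eq:lagr} for a polynomial of $V$ which still tends to $f$. Since $\|z(t)\|\to\infty$, we get $c\in S^u(f)$. For type $0$ no change of coordinates is needed.

Now consider $K_\infty^u$. Along an arc with $|z_0(t)|\asymp t^{p_0}$ and $\|z(t)\|\asymp t^{p_*}$, the two conditions
\[
g_t(z(t))=c_t,\qquad \|z(t)\|\cdot\bigl\|\d_{z(t)}\re(z_0(t)g_t)\bigr\|/|z_0(t)|\to0
\]
hold exactly when $\hat z(t)$ is critical for a function
\[
\re\bigl(z_0(g_t-c_t)\bigr)+t^{p_0-p_*}\re\sum_{j\geq 1} b_j(t)z_j\qquad\text{with } b_j(t)\to0 .
\]
The same substitution turns this into \eqref{eq:lift} for type $K$. Curve selection then gives $K^u_\infty(f)\subset\Sigma'(f)$, and the arcs $(t^{p_j}a_j)_j$ give the reverse inclusion. \qed

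\subsection{Proof of Theorem \ref{t:main}(b)}

Apply Lemma \ref{l:generic} to the sets
\[
\{(1/\|z\|,g(z),g)\mid 0\neq z\in M(g)\},\qquad \{(1/\|z\|+\kappa(g,z),g(z),g)\mid z\ne0\},
\]
and look at the points of the closures with first coordinate $0$. For generic $f$ this gives $S(f)=S^u(f)$ and $K_\infty(f)=K_\infty^u(f)$. Now use (a). \qed

\subsection{Proof of Theorem \ref{t:main}(c) and (d)}

Let $c\ne0$ carry a critical flag, and take $q$ from Proposition \ref{p:lowest}. The face $C\cap q^\perp$ is not $\{0\}$, because $c\neq0$. Some $q_j$ is negative. A monomial of $f$ which involves $z_j$ has non-negative weight, so $q$ also has a positive entry. Thus $q$ defines a bad face, and (c) follows.

By Proposition \ref{p:lowest}, each value in (d) is the value of a critical pair. A sequence of such values tending to infinity therefore has the form $c_k=\pi_f(x_k)$, where $x_k\in X$, $\|x_k\|\to\infty$ and
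\[
\re(\xi_k\pi_f(v\cdot x_k))=0\quad\text{for all } v\in\operatorname{Lie}T,\qquad |\xi_k|=1.
\]
Divide by $\|x_k\|$ and pass to a subsequence. Lemma \ref{l:infinity}(a) gives $c_k/\|x_k\|\to rf_\Delta(a)$ with $a\in\Sing f_\Delta\cap T$. By non-degeneracy $f_\Delta(a)\ne0$, so $c_k/|c_k|\to f_\Delta(a)/|f_\Delta(a)|$. The critical values of $f_\Delta|_T$ form finitely many half-lines, by weighted homogeneity and Sard's theorem. \qed

\section{Proof of Theorem \ref{t:hom}, some consequences and examples}\label{s:proof2}

\subsection{Proof of Theorem \ref{t:hom}(a)}

The complexes $RF_!\bZ$ and $\cG=RF_*\bZ$ are Verdier dual up to a shift, so they are locally constant near the same points. Let $\Pi(x,g)=(\pi_g(x),g)$, and let $\cF_V$ be the pull-back of $\cF$ to $\bC^\cA\times V$. Then $\cG=R\Pi_*\cF_V$.

Fix $c$, take $U$ and $R_0$ from Lemma \ref{l:infinity}(b), and let $R>R_0$. The map $(\Pi,\|x\|)$ on $X\times V$ is a proper stratified submersion over $U\times\left]R_0,\infty\right[$, so it is locally trivial there. Consequently
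\[
\cG|_U=(R\Pi_*\cK)|_U,
\]
where $\cK$ is the restriction of $\cF_V$ to $\{\|x\|\le R\}$, extended by zero. The map $\Pi$ is proper on the support of $\cK$. Every covector in $\MS(\cK)$ has zero component along $V$.

Let $\Lambda\subset\MS(\cF)$ be the dense set of (M2), and put
\[
\cE=\{(\pi_g(x),g)\mid (x,\re(\xi\pi_g))\in\Lambda\text{ for some }\xi\in S^1\}.
\]
We show that the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $c\in B^u_H(f)$;
\item[(ii)] $c\in E(f)$;
\item[(iii)] $(x,\re(\xi\pi_f))\in\MS(\cF)$ for some $\xi\in S^1$ and some $x$ with $\pi_f(x)=c$;
\item[(iv)] $(c,f)\in\overline\cE$.
\end{enumerate}

(iii)$\Rightarrow$(iv). For fixed $\xi$, the map $g\mapsto\re(\xi\pi_g)$ is an isomorphism from $V$ onto the real dual of $\bC^\cA$. So it suffices to approximate the given covector by elements of $\Lambda$.

(iv)$\Rightarrow$(ii). This follows from Lemma \ref{l:normal}.

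(ii)$\Rightarrow$(iii). By Lemma \ref{l:normal} and (M1), essential pairs of polynomials $g_k\to f$ give covectors $(x_k,\re(\xi_k\pi_{g_k}))$ in $\MS(\cF)$. If their values tend to $c$, then the $x_k$ are bounded by Lemma \ref{l:infinity}(b). Take a convergent subsequence.

(i)$\Rightarrow$(iii). By (M1), $\MS(\cG)$ contains a non-zero covector $\theta=\re(\xi\,\d t)+\zeta$ at $(c,f)$, where $\zeta$ is a covector on $V$. By (M4), $\Pi^*\theta\in\MS(\cK)$ at some point $(x,f)$ with $\pi_f(x)=c$. If $\xi$ were $0$, the component of $\Pi^*\theta$ along $V$ would be $\zeta\neq0$. So we may assume $|\xi|=1$. By Lemma \ref{l:infinity}(b), $\pi_f$ is a submersion over $c$ on the strata of $X\cap\{\|x\|=R\}$. Hence $\|x\|<R$, and (iii) holds.

(iv)$\Rightarrow$(i). It is enough to show that $\cG$ is not locally constant near any point $y=(\pi_g(x),g)$ of $\cE\cap U$. Here $(x,\re(\xi\pi_g))\in\Lambda$, so $\|x\|<R$. For $s>0$ define
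\[
\psi(t,g')=\re\bigl(\xi(t-\pi_{g'}(x))\bigr)+s\|g'-g\|^2 .
\]
Then $\psi(y)=0$, $\d_y\psi\ne0$, and
\[
(\psi\circ\Pi)(x',g+h)=\re\bigl(\xi\pi_{g+h}(x'-x)\bigr)+s\|h\|^2 .
\]
On the fibre $\Pi^{-1}(y)$, the derivative of this function in $h$ vanishes only at $x'=x$. By (M1) and proper base change, $\cG_{y,\psi}=\cK_{(x,g),\psi\circ\Pi}$.

At $(x,g)$ the differential of $\psi\circ\Pi$ is the general covector $(\re(\xi\pi_g),0)$. Let $O_\gamma$ be the orbit of $x$, and let $H(v)$, for $v\in T_xO_\gamma$, be the quadratic part of $\re(\xi\pi_g)|_{O_\gamma}$. The quadratic part of $\psi\circ\Pi$ on $O_\gamma\times V$ is
\[
H(v)+\re\Bigl(\xi\sum_m h_mv_m\Bigr)+s\|h\|^2=s\Bigl\|h+\frac{\overline{\xi v}}{2s}\Bigr\|^2+H(v)-\frac{\|v\|^2}{4s}.
\]
It is non-degenerate for small $s$. By (M3), $\cG_{y,\psi}\ne0$, and (M1) concludes the proof. \qed

\subsection{Proof of Theorem \ref{t:hom}(b)}

Choose a semi-algebraic Whitney stratification of $\bC\times V$ adapted to $RF_!\bZ$. A generic $f$ is non-degenerate, and $\bC\times\{f\}$ is transversal to all the strata. Near $(c,f)$ the stratified space is then the product of this slice with a ball. So $RF_!\bZ$ is locally constant near $(c,f)$ if and only if its restriction $Rf_!\bZ$ is locally constant near $c$. Thus $B_H(f)=B_H^u(f)=E(f)$.

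By (iv), $E(f)$ is the fibre of $\overline\cE$ over $f$. The fibre of $\cE$ is contained in $E_0(f)$, and $E_0(f)\subset E(f)$. Lemma \ref{l:generic} gives $E(f)=\overline{E_0(f)}$. The inclusions \eqref{eq:sandwich} now follow from \eqref{eq:fib} and Theorem \ref{t:main}(a). \qed

\subsection{Some consequences}

\begin{proposition}\label{p:facet}
Let $f$ be any mixed polynomial, and let $\Delta$ be a bad face which spans a linear hyperplane. Then $f_\Delta(\Sing f_\Delta\cap T)\subset E_0(f)\cap\Sigma(f)$.
\end{proposition}
\begin{proof}
Write the hyperplane as $p^\perp$, with $p\in\bZ^n$ non-negative on $C$. Let $(a,\xi)$ be a critical pair on $\gamma=C\cap p^\perp$, with value $c$. Since $p$ has entries of both signs, $p^\perp$ is not a coordinate hyperplane, so every variable occurs in $f_\gamma$. Let $K\subset(S^1)^n$ be the compact subgroup on which all monomials of $f_\gamma$ equal $1$. The equations in Definition \ref{d:ess} define the set $\{t^pka\mid t>0,\ k\in K\}$.

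If $f=f_\gamma$, then $N_\delta^-=\emptyset$ and the pair is essential. Otherwise $\sum_{\alpha(m)\notin\gamma}|m|^2$ is an increasing function of $t$ alone. By Hardt's theorem, the pairs $(N_\delta,N_\delta^-)$ for $\xi$ and for $-\xi$ are homotopy equivalent to pairs $(K,K_1)$ and $(K,K_2)$, with $K_1,K_2$ open and disjoint. One of the $K_i$ does not contain the whole identity component of $K$. For this $i$, the map $H^{\dim K}(K)\to H^{\dim K}(K_i)$ is not injective. Hence $c\in E_0(f)$.

We now build a critical flag, using Remark \ref{r:split}. Write $f=\sum_{d\ge0}f^{(d)}$ according to the weight $p$. Replace $a$ by a point of $Ka$ which maximises $(\re\xi f^{(1)},\re\xi f^{(2)},\dots)$ lexicographically. Put $a_0=s\xi$ with $s\in\bR^*$.

Condition \eqref{eq:flag} holds at level $p_0$ because the pair is critical. The angular conditions at the higher levels hold by maximality. The only radial direction left after level $p_0$ is $p$, and it is no longer available after the next level.

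If $f=f_\gamma$, we already have a flag of type $0$. Otherwise, let $d>0$ be minimal with $f^{(d)}\not\equiv0$, and put $\beta=\re(\xi f^{(d)}(a))$. If $\beta=0$, we again have a flag of type $0$. If $\beta\ne0$, take $p_0=2p_*-d$ and define $s$ by
\[
sd\beta=2p_*\sum_{j\ge1,\ p_j=p_*}|a_j|^2.
\]
This is the remaining radial condition for type $\rho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:two}]
The first assertion follows from Proposition \ref{p:facet} and part (b) of the two theorems. If $n=2$, every bad face spans a hyperplane. The opposite inclusions come from Theorem \ref{t:main} and \eqref{eq:fib}.
\end{proof}

\subsection{Examples}\label{ss:ex}

In all the examples, $w=z_1\cdots z_n$ and $x_j=|z_j|^2$. We denote by $\gamma_0$ the ray through $(1,\dots,1)$.

\begin{example}\label{e:deltoid}
Let $n\ge3$ and
\[
f=w+\bar w^2+\sum_{j<n}b_jx_j,
\]
where no two of the $b_j\in\bC^*$ are proportional over $\bR$. The first two coefficients are normalised only to shorten the formulas. The function $w+\bar w^2$ comes from \cite[\S4.4]{CT}.

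The polynomial $f$ is non-degenerate, since each face function at infinity is either a submersion on $T$ or a single monomial. The critical pairs on $\gamma_0$ have $w=-\xi^2/2$. Their values $c(\xi)=-\xi^2/2+\bar\xi^4/4$ describe a deltoid, which lies in $\Bad(f)$. The other critical pairs have their values on the half-lines
\[
\bR_{\ge0}b_j\qquad\text{and}\qquad L_j=c(\xi_j)+\bR_{\ge0}b_j,\quad\text{where }\re(\xi_jb_j)=0 .
\]

Put $\beta_j=\re(\xi b_j)$. On $\gamma_0$, the set $N_\delta^-$ is defined by $\sum\beta_jx_j<0$. If the $\beta_j$ are all $\ge0$ or all $\le0$, this set is empty for $\xi$ or for $-\xi$. In that case $c(\xi)\in E_0(f)$.

Conversely, take a flag of type $0$ or $\rho$ for which Proposition \ref{p:lowest} gives the face $\gamma_0$. Then $a_0=s\xi$ with $s>0$, $p_j>0$ for $j<n$, and $p_n<0$. Test the first level above $p_0$ on the radial vectors $e_j-e_n$, $j<n$. We find that a non-empty subfamily of the vectors
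\[
s\beta_j|a_j|^2e_j\quad(j<n),\qquad |a_n|^2(e_1+\dots+e_{n-1})
\]
has sum zero. So either some $\beta_j$ vanishes, or all the $\beta_j$ have the same sign. Therefore, up to finitely many points, the arc of the deltoid on which the $\beta_j$ take both signs misses $S(f)$ and $B(f)$.

For $n=3$ and generic $b_1,b_2$, Proposition \ref{p:facet} applies to the faces which give $L_1$ and $L_2$. The two sides of \eqref{eq:sandwich} then agree:
\[
B(f)=\{c(\xi)\mid\beta_1\beta_2\ge0\}\cup L_1\cup L_2\cup\bR_{\ge0}b_1\cup\bR_{\ge0}b_2 .
\]
The last two half-lines form $f(\Sing f)$.
\end{example}

\begin{example}\label{e:special}
Let $n=2$, write $w-1=u+iv$ with $u,v$ real, and put
\[
f=1+u^3+iv^3+x_1(u+iv).
\]
The only face function at infinity with a zero in $T$ is the submersion $x_1(w-1)$, so $f$ is non-degenerate. The only bad face lies on $\gamma_0$. By Proposition \ref{p:facet}, $c=1+i$ belongs to $\Sigma(f)\cap E_0(f)$. It is a regular value, since $f$ is a submersion where $z_1\ne0$ and vanishes where $z_1=0$.

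Suppose that $f\to c$ along an unbounded arc in $M(f)$. By \S\ref{ss:a} and Proposition \ref{p:lowest}, $x_1\to0$ and $w\to1+i$. The vector field
\[
\partial_{x_1}-\frac{u}{3u^2+x_1}\,\partial_u-\frac{v}{3v^2+x_1}\,\partial_v
\]
is tangent to the fibres. On $\|z\|^2=x_1+|w|^2/x_1$ it takes the value $-|w|^2x_1^{-2}+O(x_1^{-3/2})\ne0$, which contradicts the definition of $M(f)$. Thus $c\notin S(f)$ and $c\notin B(f)$.
\end{example}

\begin{example}\label{e:pi}
Remove an open $3$-simplex from a triangulated Poincar\'e sphere, and let $Y$ be the barycentric subdivision of the rest. It is an acyclic flag complex with non-abelian fundamental group. Let $n-1$ be its number of vertices, and let $\sigma$ be the standard simplex in $\bR^{n-1}$, with interior $\sigma^\circ$.

Let $Q_0=\sum x_ix_j$, the sum being over the pairs of distinct non-adjacent vertices. Its zero set in $\sigma$ is $Y\subset\partial\sigma$. Put $s=(\sum_{j<n}x_j)^2$ and $Q=Q_0-\varepsilon s$, with $\varepsilon>0$ small. Then $0$ is a regular value of $Q$ on every open face of $\sigma$. By Hardt's theorem, $\sigma^\circ\cap\{Q>0\}$ is contractible, while $\sigma^\circ\cap\{Q<0\}$ and $\sigma^\circ\cap\{Q\le-\varepsilon'\}$, for $0<\varepsilon'<\varepsilon$, are homotopy equivalent to $Y$. Define
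\[
f=|w-1+i|^2-2+Q(x)+i(\im w+s),\qquad c=-2-i .
\]
No face function at infinity vanishes on $T$, so $f$ is non-degenerate.

\emph{The fibres.} For real $e$, the fibre $f^{-1}(c+e)$ lies in $T$, because $\im w=-1-s$ on it. Put $u=\re w-1$ and $y=x/\sqrt s$. The fibre is the product of $(S^1)^{n-1}$ with
\begin{equation}\label{eq:fibre}
\{(u,s,y)\in\bR\times\bR_{>0}\times\sigma^\circ\mid u^2+s^2+sQ(y)=e\}.
\end{equation}
For $e>0$, this set is a bundle of open arcs over $\sigma^\circ$, so the fibre has abelian fundamental group. For small $e<0$, it projects onto $\sigma^\circ\cap\{Q\le-2\sqrt{-e}\}$, with a section given by $u=0$ and the larger root $s$. The fundamental group is then non-abelian.

\emph{The critical pairs.} On the faces of $C$ which do not contain $\gamma_0$, one has $\im f_\gamma\ge0$. On the faces strictly containing $\gamma_0$, equation \eqref{eq:fibre} holds with $y$ in an open face of $\sigma$. A critical pair with value $c+e$ then requires $e=-Q(y)^2/4$ at a critical point $y$ of $Q$ on that face, which is impossible for small $|e|$. So for small $|e|$, the only critical pairs over $c+e$ lie on $\gamma_0$, with $e=0$, $w=1-i$ and $\xi=\pm1$.

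Now take a critical pair of some $g$ near $f$, with value near $c$. By Lemma \ref{l:infinity}(b) and compactness, its face contains $\gamma_0$ and its $\xi$ is near $\pm1$. The function $\re(\xi(g-g_{\gamma_0}))$ is a quadratic form in $x$ close to $\pm Q$. It has no singular zero on any open face of $\sigma$, so by homogeneity the face of the pair is $\gamma_0$ itself. By the isotopy lemma, $(N_\delta,N_\delta^-)$ is homotopy equivalent to
\[
(\sigma^\circ,\ \sigma^\circ\cap\{\pm Q<0\})\times(S^1)^{n-1},
\]
whose cohomology vanishes. Hence there is a disc $D$ around $c$ which misses $g(\Sing g)\cup E(g)$ for all $g$ near $f$.

Fix a small $e>0$ with $c\pm e\in D$. By Proposition \ref{p:lowest}, these two regular values lie outside $\Sigma(f)=S^u(f)$. By Ehresmann's theorem, $g^{-1}(c\pm e)$ is diffeomorphic to $f^{-1}(c\pm e)$ for $g$ near $f$. The two fibres have different fundamental groups, so $D$ meets $B(g)$. The first inclusion in \eqref{eq:sandwich} is therefore strict on a whole neighbourhood of $f$ in $V$.
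\end{example}

\end{document}
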